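# ON SHARP OPTIMALITY OF BAYESIAN TESTIMATION IN THE NORMAL MEANS PROBLEM

Claude

*Autonomous unpublished manuscript*

We study the MAP "testimator" of a sparse Gaussian mean vector, which is known to attain minimax rates adaptively. We show that for suitable priors it attains the exact minimax constant. This holds simultaneously for all $l^r$ losses and all sparse sets closed under rearranging and shrinking coordinates, with minimax risk anywhere between $n^{-o(1)}$ and $o(n)$. Neither end of this range can be moved. For concave penalties we give necessary and sufficient conditions on the prior. For quadratic loss we go beyond the leading term. We find the minimax risk over $k$-sparse vectors up to $O(k)$ and prove that the worst-case price of not knowing $k$ is $(1+o(1))\ln\ln n$ per nonzero entry. An explicit MAP estimator achieves this price, and it pays only a constant per entry once $k\ge\ln n$.

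**1. Introduction.** Suppose that a sparse vector $\mu\in\mathbb R^n$ is to be estimated from

$$y_i=\mu_i+z_i,\qquad z_i\overset{i.i.d.}{\sim}N(0,1),\qquad i=1,\ldots,n,\tag{1.1}$$

where the known noise level has been scaled to one. Write $|y|_{(1)}\ge\cdots\ge|y|_{(n)}$. An $l_0$-penalized estimator $\hat\mu^*$ keeps the $\hat k$ largest observations and sets the others to zero, where $\hat k$ minimizes

$$\sum_{i>k}y_{(i)}^2+P_n(k).\tag{1.2}$$

Abramovich, Grinshtein and Pensky [2] derived such penalties from a prior $\pi_n$ on the number of nonzero entries, by the maximum a posteriori (MAP) rule. Their Theorem 6 builds on Birgé and Massart [3]. It states that if $\pi_n(k)\ge(k/n)^{ck}$ over a suitable range of $k$, the quadratic risk is within an unspecified constant factor of the minimax risk over $l_0$-balls and strong and weak $l_p$-balls. Related questions of penalty calibration are treated by Golubev [10] and Birgé and Massart [4].

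Exact constants for data-driven hard thresholding are known in a restricted range. Abramovich et al. [1] obtained them for false discovery rate (FDR) thresholding at level $q\le1/2$, for $l^r$ losses with $r\le2$ and standardized radii $\eta^p\in[n^{-1}\ln^5n,n^{-\delta}]$. They conjectured the same for the penalty $2k\ln(n/k)$. Wu and Zhou [18] proved this for quadratic loss and lowered the exponent 5 to any number above 4.5.

Wider ranges have been reached by other estimators, under quadratic loss. Jiang and Zhang [14] proved sharp adaptivity over $l_p$-balls with minimax risk between $n^{-o(1)}$ and $o(n)$ for smooth threshold rules. Their class excludes hard thresholding, and hence all MAP estimators. Su and Candès [17] treated SLOPE over $l_0$-balls. General empirical Bayes rules [13] compete with the best separable rule when the risk exceeds a power of $\ln n$.

The second-order term of the minimax risk over $l_0$-balls was found by Johnstone [15] and by Guo, Weng and Maleki [11]. The estimators attaining it there, and the posterior means recently compared by Han [12], are tuned using the sparsity.

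This paper has two aims. The first is to establish the exact constant for MAP estimators over the whole sparse range, for every $l^r$ loss and for general symmetric sets, and to determine which priors achieve it. The second is to find how close an adaptive estimator can come to the minimax risk in the additive sense. The answer, $\ln\ln n$ per nonzero entry, is a lower bound for all estimators and is attained by a MAP estimator.

Section 2 describes the procedure and the conditions on the prior. Section 3 gives an oracle inequality with leading constant one. Minimaxity, adaptivity and the higher-order results are in Section 4, examples in Section 5 and concluding remarks in Section 6. The Appendix contains the proofs.

**2. MAP testimating procedure.**

2.1. *The estimator.* In the model of [2], one draws $k\sim\pi_n$, then a uniformly distributed support of size $k$, and then independent $N(0,\gamma)$ values on that support. The MAP rule is (1.2) with

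$$P_n(k)=2(1+1/\gamma)\ln\left\{\binom nk\pi_n^{-1}(k)(1+\gamma)^{k/2}\right\}.\tag{2.1}$$

We let $\gamma$ depend on $n$. We assume $\pi_n>0$, except that $\pi_n$ may vanish for all $k$ beyond a fixed fraction of $n$. Solving (2.1) for $\pi_n$ shows that every complexity penalty has this form, up to an additive constant.

Put $d_k=P_n(k)-P_n(k-1)$, with $d_k=\infty$ where $\pi_n(k)=0$. The penalty is *concave* if it is finite and $d_k$ is nonincreasing. Every mixture of binomial priors gives a concave penalty, since $\pi_n(k)/\binom nk$ is then log-convex by the Cauchy–Schwarz inequality.

The definition of $\hat k$ gives, for $0\le K<\hat k$ and $1\le l\le n-\hat k$,

$$\sum_{j=K+1}^{\hat k}y_{(j)}^2\ge P_n(\hat k)-P_n(K),\qquad \sum_{j=1}^ly_{(\hat k+j)}^2\le\sum_{j=1}^ld_{\hat k+j}.\tag{2.2}$$

In particular, $y_{(\hat k)}^2\ge d_{\hat k}$ and $y_{(\hat k+1)}^2\le d_{\hat k+1}$.

2.2. *Conditions on the prior.* Let $z\sim N(0,1)$ and $Q(x)=P(|z|\ge x)$. Define $u_j\ge0$ by $Q(u_j)=j/n$ for real $0<j\le n$, with $u_j=0$ for $j>n$. Set

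$$t_k=\sqrt{2\ln(en/k)},\qquad q_k=\min\{1,(n/k)P(z^2\ge d_k)\}.$$

Thus $q_k$ is the nominal FDR level of the $k$th step. Let $v_n(s)$ be the largest maximizer of

$$\sum_{j=1}^vu_j^2-P_n(s+v),\qquad0\le v\le n-s.$$

It is the number of false discoveries made on idealized data, consisting of $s$ infinite entries followed by the quantiles $u_1,u_2,\ldots$.

ASSUMPTION (A). Let $\kappa_n\le n$ be integers with $\kappa_n/\ln n\to\infty$. For every $\varepsilon>0$ there is $D$ such that, for all large $n$:

(A1) $d_k\le(1+\varepsilon)t_k^2$ for $D\le k\le\kappa_n/D$, and $d_k\le Dt_1^2$ for $k<D$;

(A2) $v_n(s)\le(1+\varepsilon)s$ for $D\le s\le n/D$.

Condition (A2) says that false discoveries do not outnumber true ones. It extends the condition $q\le1/2$ of [1] to arbitrary penalties. For the sparsest vectors we also use the following.

ASSUMPTION (B). For every fixed $k$, $\limsup_nd_k/t_k^2\le1$.

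REMARK 1. If $v=v_n(s)\ge1$, then $u_v^2\ge d_{s+v}$, and hence

$$v\le(s+v)\,q_{s+v}.\tag{2.3}$$

So (A2) holds if $\max_kq_k$ is bounded away from one and $\limsup q_k\le1/2$ whenever $k\to\infty$, $k/n\to0$.

**3. Oracle inequality.** For $r>0$ let $\rho_r(\hat\mu,\mu)=E\sum_i|\hat\mu_i-\mu_i|^r$. We compare this risk with

$$B_r(\mu)=\sum_{i=1}^n\min(|\mu|_{(i)},t_i)^r,$$

a counterpart of the theoretical complexity of [1].

THEOREM 1 (Oracle inequality). *Under Assumption* (A), *for any $r,\varepsilon>0$ there are $\delta,c,C>0$ such that, for large $n$ and all $\mu$ with $B_r(\mu)\le\delta\kappa_nt_{\kappa_n}^r$,*

$$\rho_r(\hat\mu^*,\mu)\le(1+\varepsilon)B_r(\mu)+C(\ln n)^{r/2}.$$

*If Assumption* (B) *also holds, $(\ln n)^{r/2}$ can be replaced by*

$$\omega_n(c)=(\ln n)^{r/2}\sum_{k=1}^nq_ke^{-ck}+n^{-c}.$$

For $\kappa_n=n$ the restriction on $\mu$ is simply that $B_r(\mu)/n$ be small.

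**4. Minimaxity and adaptivity in sparse settings.**

4.1. *Sparsity.* Call $\Theta\subset\mathbb R^n$ *monotone* if, together with $\mu$, it contains every $\mu'$ with $|\mu'|_{(i)}\le|\mu|_{(i)}$ for all $i$. Put

$$B_r(\Theta)=\sup_{\mu\in\Theta}B_r(\mu),\qquad R_r(\Theta)=\inf_{\tilde\mu}\sup_{\mu\in\Theta}\rho_r(\tilde\mu,\mu).$$

A sequence of monotone sets $\Theta_n$ is *sparse* if $0<B_r(\Theta_n)=o(n)$. When $r<1$ we require in addition that, for each $\delta>0$,

$$\sup_{\mu\in\Theta_n}\sum_{i>\delta n}|\mu|_{(i)}^r=o(B_r(\Theta_n)).\tag{4.1}$$

The standard examples are

$$l_0[\eta]=\{\|\mu\|_0\le\eta n\},\qquad l_p[\eta]=\Big\{\sum_i|\mu_i|^p\le n\eta^p\Big\},\qquad m_p[\eta]=\{|\mu|_{(i)}\le\eta(n/i)^{1/p}\ \forall i\}.$$

They are sparse when $\eta\to0$ and $p<r$, with $n\eta\ge1$ for $p=0$. Indeed, $B_r/n\to0$ by dominated convergence. For $p=0$ the sum in (4.1) eventually vanishes. For $p>0$ it is $O(n\eta^r)$, while the vector with $m=\lceil n\eta^p\rceil$ entries equal to $\eta(n/m)^{1/p}$ shows that $B_r/(n\eta^r)\to\infty$.

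4.2. *Minimaxity in sparse settings.* One formula gives the minimax risk of all these sets.

THEOREM 2. *For every $r>0$ and every sparse sequence, $R_r(\Theta_n)\sim B_r(\Theta_n)$.*

In particular, $R_r(l_0[k/n])\sim kt_k^r$ for $1\le k=o(n)$. For the three families of balls, formulas of this kind are due to Donoho et al. [8], Donoho and Johnstone [7], Johnstone (see [16]) and Zhang [19]. Our lower bound uses the independent blocks prior of [16], with blocks of unequal sizes.

4.3. *Adaptivity.* Say that $\hat\mu^*$ is *sharp* on $\Theta_n$ if

$$\sup_{\mu\in\Theta_n}\rho_r(\hat\mu^*,\mu)\sim R_r(\Theta_n).$$

Theorems 1 and 2 immediately give the following.

THEOREM 3 (Sharp adaptivity). *Let Assumption* (A) *hold, let $r>0$, and let $\Theta_n$ be sparse with $R_r(\Theta_n)=o(\kappa_nt_{\kappa_n}^r)$. Then $\hat\mu^*$ is sharp on $\Theta_n$ in either of the following cases:*

1. *$R_r(\Theta_n)/(\ln n)^{r/2}\to\infty$;*
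2. *Assumption* (B) *holds and $\omega_n(c)=o(R_r(\Theta_n))$ for every $c>0$.*

The uniform prior already covers the whole range, as verified in Section 5.1.

COROLLARY 1. *Let $\delta_n\to0$ with $\delta_n\ge1/\ln n$. Take $\pi_n(k)=1/(n+1)$ and $\gamma=\ln(1/\delta_n)$. Then, for every $r>0$, $\hat\mu^*$ is sharp on every sparse sequence with*

$$n^{-\delta_n}\le R_r(\Theta_n)\le\delta_nn.$$

One cannot replace $\delta_n$ by a constant at either end.

PROPOSITION 1.

1. *If any estimator satisfies $\rho_r(\tilde\mu,0)\le n^{-\delta}$ for a fixed $\delta>0$, its maximal risk over $l_0[1/n]$ is at least $\{(1+\delta)^{r/2}-o(1)\}R_r(l_0[1/n])$.*
2. *For $r=2$, no estimator with $\tilde\mu_i\in\{0,y_i\}$ is sharp on $[-1,1]^n$, whose minimax risk is of order $n$.*

For concave penalties, Assumption (A) is exactly what is needed.

THEOREM 4 (Characterization). *Let $P_n$ be concave and $r>0$. The following are equivalent:*

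1. *$\hat\mu^*$ is sharp on $l_0[k_n/n]$ whenever $k_n\to\infty$ and $k_n=o(n)$;*
2. *$\hat\mu^*$ is sharp on every sparse sequence with $R_r(\Theta_n)/(\ln n)^{r/2}\to\infty$;*
3. *Assumption* (A) *holds with $\kappa_n=n$.*

The third statement does not involve $r$. So sharpness on $l_0$-balls for one loss implies sharpness on all these sets for all losses.

4.4. *The price of adaptation.* Now let $r=2$ and write $R_{n,k}=R_2(l_0[k/n])$. Define

$$L_k=20+\ln(n/k),\qquad w_k=\sqrt{2L_k+\ln L_k},\qquad H(w)=\max_{\nu\ge0}\nu^2\Phi(w-\nu).$$

The number 20 only keeps iterated logarithms positive and certain probabilities small.

THEOREM 5. *There is an absolute constant $C$ such that $|R_{n,k}-kH(w_k)|\le Ck$ for all $1\le k\le n$.*

Since $H(w)=w^2-2w\sqrt{2\ln w}+O(w/\sqrt{\ln w})$, this contains the second-order expansion of [11, 15]. A threshold of the same form as $w_k$ appears in [12] for known $k$.

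Define the regret per nonzero entry by

$$\Delta_k(\tilde\mu)=\frac1k\Big\{\sup_{\|\mu\|_0\le k}\rho_2(\tilde\mu,\mu)-R_{n,k}\Big\}.$$

Consider the MAP estimator with the concave penalty

$$d_1=d_2=d_3=w_1^2,\qquad d_j=2L_j-\ln\ln L_j\quad(j\ge4).\tag{4.2}$$

THEOREM 6 (Price of adaptation). *With the infimum over all estimators,*

$$\inf_{\tilde\mu}\max_{1\le k\le n}\Delta_k(\tilde\mu)=\ln\ln n+O(\ln\ln\ln n).$$

*The estimator* (4.2) *attains this value. More precisely, with $k_*=\sqrt{\ln n}\,(\ln\ln n)^2$ and an absolute constant $C$, for large $n$,*

$$\Delta_k(\hat\mu^*)\le2\ln k+C\quad(k<k_*),\qquad\Delta_k(\hat\mu^*)\le C\quad(k\ge k_*).$$

The price arises because least favorable vectors with slightly fewer than $\sqrt{\ln n}$ nonzero entries cannot be distinguished from zero, although they call for different thresholds. The same estimator is accurate to second order on every monotone set.

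THEOREM 7. *There are absolute constants $\delta,C>0$ such that the following holds for large $n$. Let $\Theta$ be monotone with $B_2(\Theta)\le\delta n$. Let $k$ be the smallest positive integer with $kt_k^2\ge B_2(\Theta)$, and put $t=t_k$, $a=\sqrt{2\ln t}$. Then both $R_2(\Theta)$ and the maximal risk over $\Theta$ of the estimator* (4.2) *differ from*

$$\sup_{\mu\in\Theta}\sum_i\min(|\mu_i|,t-a)^2$$

*by at most $Ckt/a$.*

For example, on $l_p[\eta]$ with $0<p<2$ and $k\ge t^2$, both quantities equal $n\eta^p(t-a)^{2-p}+O(kt/a)$. The second-order term here has order $kta$.

**5. Examples.**

5.1. *Uniform distribution.* In the setting of Corollary 1,

$$d_k=(1+1/\gamma)\Big\{2\ln\frac{n-k+1}k+\ln(1+\gamma)\Big\}.$$

Take $\kappa_n=\lceil n\sqrt{\delta_n}\rceil$. For $k\le\kappa_n$ we have $t_k^2\ge\gamma$ and $\gamma\to\infty$, so (A1) and (B) hold. From $P(z^2\ge d)\le e^{-d/2}$,

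$$q_k\le2(1+\gamma)^{-1/2}(2k/n)^{1/\gamma},\qquad k\le n/2.$$

For $s\le n/4$ and $K>n/2$ we have $P_n(K)-P_n(s)\ge(n/4)\ln(1+\gamma)-Cn$, which exceeds $\sum_ju_j^2\le n$. Thus $s+v_n(s)\le n/2$, and (2.3) gives (A2). Finally,

$$\omega_n(c)\le C(\ln n)^{r/2}n^{-1/\gamma}+n^{-c}=o(n^{-\delta_n}),$$

because $1/\gamma\ge1/\ln\ln n$ and $\gamma\delta_n\to0$. Theorem 1 therefore yields

$$\sup_{\mu\in\Theta_n}\rho_r(\hat\mu^*,\mu)\le(1+o(1))B_r(\Theta_n)\tag{5.1}$$

whenever $B_r(\Theta_n)$ lies between constant multiples of $n^{-\delta_n}$ and $\delta_nn$. Together with Theorem 2, this proves Corollary 1.

5.2. *The $2k\ln(n/k)$ penalties.* Take $P_n(k)=2k\ln(n/k)$ for $k\le n/30$ and exclude larger models. Some cut-off is needed, since the formula gives $P_n(n)=0$. Here $2\ln(n/k)-2\le d_k\le2\ln(n/k)$, so

$$q_k\le e\sqrt{2/(\pi d_k)}<0.99.$$

Assumptions (A), with $\kappa_n=n$, and (B) hold by Remark 1. For every $r>0$, the estimator is therefore sharp on all sparse sequences with $R_r(\Theta_n)/(\ln n)^{(r-1)/2}\to\infty$. These include all $l_0$-balls with $1\le k=o(n)$. This establishes the conjecture of [1] for all losses and without its restrictions on the radius.

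The same holds, with no cut-off, for the penalty $d_k=2\ln(n/k)$ of Foster and Stine [9]. In that case $n^{-1}\sum_{j\le K}(d_j-u_j^2)$ is bounded away from zero for $K\ge\delta n$. So $s=o(n)$ implies $v_n(s)=o(n)$, and (2.3) applies. The penalty (4.2) also satisfies (A) and (B), by Remark 1 and (A.12) below.

5.3. *FDR penalties.* For $d_k=u_{qk}^2$ with fixed $0<q<1$, we have $v_n(s)=\lfloor qs/(1-q)\rfloor$ when $s/n$ is small. Thus (A) holds, with $\kappa_n=n$, exactly when $q\le1/2$. In that case the estimator is sharp on $l_0[k/n]$ whenever $k\to\infty$ and $k=o(n)$, and on all the other sets in Theorem 4.

The same conclusion holds for the step-up rule $\hat k=\max\{k:y_{(k)}^2\ge d_k\}$. It satisfies the second inequality in (2.2), and $y_{(\hat k)}^2\ge d_{\hat k}$. The only other use of (2.2) in the proof of Theorem 1 is to obtain (A.3), which now holds with $j=K$ because $qK\le K-s$.

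5.4. *Binomial and truncated Poisson distributions.* For fixed $\gamma$, these priors from [2] give concave penalties with $d_1-d_k$ bounded over $k\le n/2$. Condition (A1) with $\kappa_n=n$ would force $d_1=O(1)$. Then $v_n(s)\ge cn$, contrary to (A2). By Theorem 4, no choice of their parameters is sharp over the whole range.

**6. Concluding remarks.** The conditions on the prior used here are stronger than those needed for rate optimality in [2]. Theorem 4 shows that this is unavoidable for concave penalties.

Some questions remain open. For nonconcave penalties, and for sets whose minimax risk is $O((\ln n)^{r/2})$, we give only sufficient conditions. The higher-order results concern quadratic loss, and we have not determined the coefficient of $\ln\ln\ln n$ in Theorem 6.

## APPENDIX

Let $\hat S$ be the set of selected indices. The loss is

$$\sum_{i\notin\hat S}|\mu_i|^r+\sum_{i\in\hat S}|z_i|^r,$$

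and we call the two sums the *bias* and the *variance*. We write $\bar\Phi=1-\Phi$. Constants $c,C>0$ may change from line to line.

**A.1. Proof of Theorem 1.** We begin with two lemmas.

LEMMA A.1. *If $B_r(\mu)\le kt_k^r\le nt_n^r$, then $\sum_i\min(|\mu_i|,t_k)^r\le B_r(\mu)$.*

PROOF. The sequence $it_i^r$ is unimodal, so $it_i^r\ge kt_k^r$ for $i>k$. If $|\mu|_{(i)}>t_i$ for such an $i$, then $B_r(\mu)>it_i^r$, which is impossible. Hence $\min(|\mu|_{(i)},t_k)\le\min(|\mu|_{(i)},t_i)$ for all $i$. □

LEMMA A.2. *Fix $r>0$ and $\varepsilon,\alpha\in(0,1)$, and let $t=t_k$ be large enough. Suppose that $|\mu_i|\le(1-\varepsilon)t$ on an index set $J$ and $\sum_J|\mu_i|^r\le\beta t^r$, where $\beta\le k$. Then $N(x)=\#\{i\in J:|y_i|\ge x\}$ satisfies*

$$EN(x)\le(1+\alpha)nQ(x)+\beta/t^2,\qquad x\ge0.$$

PROOF. Put $x'=\max(x,t)$. The normal hazard rate is at most $x+1$, so $Q(x-h)\le e^{(x+1)h}Q(x)$ for $h\ge0$. For small $c=c(\alpha)$, the indices with $|\mu_i|\le c/x'$ therefore contribute at most $(1+\alpha/2)nQ(x)$.

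There are at most $\beta(tx'/c)^r$ other indices. If $x\le(1-\varepsilon/2)t$, then $nQ(x)\ge ke^{\varepsilon t^2/4}$, so their number is below $\alpha nQ(x)/2$. If $x>(1-\varepsilon/2)t$, each contributes at most $Q(\varepsilon x/2)$, and their total is at most $\beta/t^2$. □

Fix $\varepsilon\le1/3$ and the corresponding $D$. The constants $c,C$ may depend on $\varepsilon$, $r$ and the prior, while those in $O(\varepsilon)$ depend only on $r$.

Write $B=B_r(\mu)$ and let $k\ge1$ be minimal with $kt_k^r\ge B$. Put $t=t_k$ and $\beta=B/t^r$. Then $\beta\le k\le\delta\kappa_n+1$, and $k\le2\beta$ if $k\ge2$. By taking $\delta$ small and $n$ large, we may make $t$ as large as we wish.

Let $I=\{i:|\mu_i|>(1-\varepsilon)t\}$ and $h=|I|$. By Lemma A.1,

$$\sum_{i\notin I}|\mu_i|^r+h(1-\varepsilon)^rt^r\le B.\tag{A.1}$$

Thus $h\le2^r\beta$, and we may assume $3h\le\kappa_n/(2D)$. Lemma A.2 applies with $J=I^c$. Put $\hat s=|\hat S\cap I|$ and $V=\hat k-\hat s$.

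*Step 1: the number of false discoveries.* For $K\ge1$ let $E_K=\{\hat k=K\ge(2+3\varepsilon)\hat s\}$. We claim that

$$P(E_K)\le Ce^{-cK}\min(1,Kq_K+\beta/t^2),\qquad K>\varepsilon k.\tag{A.2}$$

On $E_K$ some $i\notin I$ has $y_i^2\ge d_K$. By Lemma A.2, the expected number of such indices is at most $2nP(z^2\ge d_K)+\beta/t^2$. This proves (A.2) for bounded $K$.

For larger $K$ put $s=\lfloor\min\{K/(2+2\varepsilon),n/D\}\rfloor\ge D$. By (A2), $K'=s+v_n(s)<K$. On $E_K$ we have $s-\hat s\ge\theta K$ for some $\theta=\theta(\varepsilon,D)>0$; when the minimum is $n/D$, this follows from $\hat s\le h$. By (2.2) and the definition of $v_n(s)$,

$$\sum_{j=K'+1}^Ky_{(j)}^2\ge P_n(K)-P_n(K')\ge\sum_{j=K'+1}^Ku_{j-s}^2.$$

Consequently,

$$|y|_{(j)}\ge u_{j-s}\quad\text{for some }j\in(s,K].\tag{A.3}$$

At most $\hat s$ of the $j$ largest observations have indices in $I$, so $N(u_{j-s})\ge j-s+\theta K$. On the other hand, Lemma A.2 with $\alpha=\theta/4$ gives, for large $t$,

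$$EN(u_{j-s})\le(1+\alpha)(j-s)+k/t^2\le j-s+\theta K/2.$$

Bernstein's inequality and a union bound over $j$ give $P(E_K)\le Ke^{-cK}$. The same estimate holds after deleting any one index $i$ from the counts, and the reduced counts are independent of $y_i$. Multiplying by $P(y_i^2\ge d_K)$ and summing over $i\notin I$ completes the proof of (A.2).

Outside all the $E_K$ we have $V\le(1+3\varepsilon)\hat s$. On $E_K$ with $K\le\varepsilon k$ we have $V\le\varepsilon k\le2\varepsilon\beta$, since then $k\ge2$. Summing (A.2) over the remaining $K$ gives

$$EV\le(1+3\varepsilon)E\hat s+3\varepsilon\beta+C\sum_Kq_Ke^{-cK},\qquad P\Big(\hat k>\frac{\kappa_n}{2D}\Big)\le Ce^{-c\kappa_n}.\tag{A.4}$$

*Step 2: the variance.* It is at most

$$\sum_I|z_i|^r+(1+\varepsilon)^rt^rV+\sum_i|z_i|^r1\{|z_i|>(1+\varepsilon)t\}.$$

The first sum has mean at most $Ch\le\varepsilon B$. The last has mean at most $Ckt^re^{-\varepsilon t^2}$, which is below $\varepsilon B$ if $k\ge2$ and below $Cn^{-c}$ if $k=1$. By (A.4), the expected variance is at most

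$$t^rE\hat s+O(\varepsilon)B+C\omega_n(c).\tag{A.5}$$

*Step 3: the bias.* Indices outside $I$ contribute at most $\sum_{i\notin I}|\mu_i|^r$. On $I$, which we may assume nonempty, use $|\mu_i|^r\le(1+\varepsilon)|y_i|^r+C|z_i|^r$. The noise terms have total mean at most $Ch\le\varepsilon B$.

If $\hat k>\kappa_n/(2D)$, some index outside $I$ is selected, so every discarded $|y_i|$ is at most $t+\max_j|z_j|$. By (A.4) and the Cauchy–Schwarz inequality, this event contributes at most $1/n$, because $\kappa_n/\ln n\to\infty$.

Otherwise, (2.2) and (A1) give, for $l\le h$,

$$y_{(\hat k+l)}^2\le\frac1l\Big\{(1+\varepsilon)\sum_{j\le l}t_j^2+D^2t_1^2\Big\}\le(1+\varepsilon)\{t^2+2\ln(k/l)+2\}+D^2t_1^2/l.$$

Under (B) the term containing $D^2$ can be omitted. Hence

$$\sum_{I\setminus\hat S}|y_i|^r\le(1+O(\varepsilon))t^r(h-\hat s)+C\sum_{l\le h}\{1+\ln_+(k/l)\}^{r/2}+Ct_1^r\sum_{l\le h}l^{-r/2}.$$

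The middle term is at most $Ck\le C\beta\le\varepsilon B$. The last term is absent under (B), and in general it is at most $Ct_1^rk^{1-\min(r,1)/2}$. Since $t_1^2\le t^2(1+\ln k)$, this is below $\varepsilon B$ for large $k$ and below $Ct_1^r$ for bounded $k$.

Adding (A.5), the terms in $E\hat s$ cancel. The risk is at most

$$\sum_{i\notin I}|\mu_i|^r+ht^r+O(\varepsilon)B$$

plus the stated remainder. Now apply (A.1) and rescale $\varepsilon$. □

**A.2. Proof of Theorem 2.** Let $e_j$ denote the coordinate vectors.

LEMMA A.3. *Let $\mu=\nu e_J\in\mathbb R^N$, where $N\ge4$ and $J$ is uniform. Put $X_j=e^{\nu y_j-\nu^2/2}$, $S=\sum_{j\ne J}X_j$ and $W=X_J/(X_J+S)$. Then*

$$P(S<N/4)\le32e^{\nu^2/2}/N,$$

*and the Bayes risk is $\nu^rE\psi_r(W)$, where $\psi_r(x)=\inf_h\{|1-h|^r+(1/x-1)|h|^r\}$.*

PROOF. For $j\ne J$, the variable $X_j1\{z_j\le\nu\}$ has mean $1/2$ and is bounded by $e^{\nu^2/2}$. Chebyshev's inequality gives the first claim. The posterior probability of $J=j$ is $W_j=X_j/\sum_iX_i$. Minimizing coordinatewise gives the Bayes risk $\nu^r\sum_jE\,W_j\psi_r(W_j)=\nu^rE\psi_r(W)$. □

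Note that $\psi_2(x)=1-x$ and that $\psi_r(x)\to1$ as $x\to0$. The variables $S$ and $X_J=e^{\nu z_J+\nu^2/2}$ are independent. It follows that the Bayes risk is $(1-o(1))\nu^r$ as $N\to\infty$, uniformly over $\nu^2\le2(1-\varepsilon)\ln N$.

For $r\ge1$, a single coordinate equal to $\pm\nu$ with equal probabilities has Bayes risk at least

$$\nu^r\int\min\{\phi(y-\nu),\phi(y+\nu)\}\,dy\ge(1-\nu)\nu^r.\tag{A.6}$$

*Lower bound.* Fix $\varepsilon\in(0,1/2)$ and $\mu\in\Theta_n$. For $i\le\delta n$ take disjoint blocks of sizes $N_i=\lfloor(n/i)^{1-\varepsilon}\rfloor$. For small $\delta$ they occupy at most $n\delta^\varepsilon/\varepsilon\le\varepsilon n$ coordinates. Independently in each block, place one spike of height

$$\nu_i=\min\{|\mu|_{(i)},(1-2\varepsilon)t_i\}$$

at a uniform position. For small $\delta$ we have $\nu_i^2\le2(1-\varepsilon)\ln N_i$, and block $i$ has Bayes risk at least $(1-\varepsilon)\nu_i^r$. For $r<1$, set the other coordinates to zero and use (4.1).

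For $r\ge1$, also place the values $|\mu|_{(i)}$, $\delta n<i\le(1-\varepsilon)n$, on unused coordinates with independent random signs. These values tend to zero uniformly because $B_r(\Theta_n)=o(n)$, so (A.6) applies. The terms of $B_r(\mu)$ are nonincreasing, so omitting those with $i>(1-\varepsilon)n$ loses a fraction at most $\varepsilon+1/n$.

In both cases the prior is supported on $\Theta_n$. Taking the supremum over $\mu$ gives $R_r(\Theta_n)\ge(1-O(\varepsilon))B_r(\Theta_n)$ for large $n$.

*Upper bound.* If $B_r(\Theta_n)\le1$, the zero estimator has maximal risk $B_r(\Theta_n)$. Otherwise use (5.1), which rests only on Theorem 1, with $\delta_n=\max\{B_r(\Theta_n)/n,1/\ln n\}$. □

**A.3. Proof of Proposition 1.** The first part is a constrained risk argument in the spirit of Brown and Low [5]. Some $i$ satisfies $P_0(|\tilde\mu_i|>1)\le n^{-1-\delta}$. Take $\mu=\nu e_i$ with $\nu^2=2(1+\delta')\ln n$ and $\delta'<\delta$. By the Neyman–Pearson lemma,

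$$P_\mu(|\tilde\mu_i|>1)\le\Phi\{\nu-\bar\Phi^{-1}(n^{-1-\delta})\}\to0.$$

So the risk is at least $(1-o(1))\nu^r$. Let $\delta'\uparrow\delta$.

For the second part, Casella and Strawderman [6] proved that on $[-1,1]$ the uniform prior on $\pm1$ is least favorable and its Bayes rule $\tanh y$ is minimax. The product prior and rule have the same properties on the cube. Under this prior, an estimator with $\tilde\mu_i\in\{0,y_i\}$ exceeds the Bayes risk by at least $nE\min\{\tanh^2y_1,(y_1-\tanh y_1)^2\}=cn$. □

**A.4. Proof of Theorem 4.** Theorem 3 shows that statement 3 implies statement 2, which contains statement 1. Suppose that statement 3 fails. Then, along a subsequence, one of the three cases below occurs.

In each case we find $k\to\infty$, $k=o(n)$, and a $k$-sparse vector whose loss is at least $(1+c)kt_k^r$ with probability tending to one. This contradicts statement 1. For fixed $A$, the $\lceil Ak\rceil$ largest null observations are all at least $(1-o_P(1))t_k$ in absolute value. Hence the event $\hat k>(2+c')k$, for a fixed $c'>0$, always produces such a loss.

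*Case 1: $d_s>(1+\varepsilon)t_s^2$, where $s\to\infty$ and $s/n\to0$.* Take $k=\lfloor s/3\rfloor$ entries equal to $\sqrt{1+\varepsilon/2}\,t_s$. The number of $i$ with $y_i^2\ge d_s$ is $o_P(k)$. If $1\le\hat k\le s$, this number is at least $\hat k$, since $y_{(\hat k)}^2\ge d_{\hat k}\ge d_s$. So either $\hat k>3k$, or almost all nonzero entries are discarded.

*Case 2: $d_1/t_1^2\to\infty$.* Take $k$ entries equal to $2t_1$, where $k\to\infty$, $k\le\ln n$ and $kt_1^2=o(d_1)$. If $1\le\hat k\le3k$, then $d_{\hat k+1}\ge0$. Concavity and (2.2) then give $\sum_{j\le3k}y_{(j)}^2\ge d_1$. But this sum is $O_P(kt_1^2)$. So, with probability tending to one, $\hat k=0$ or $\hat k>3k$.

*Case 3: $\bar K=s+v_n(s)>(2+\varepsilon)s$, where $s\to\infty$ and $s/n\to0$.* We may assume that $\bar K/n\to0$ or $\bar K\ge cn$. Take, respectively,

$$k=\lfloor\bar K/(2+\varepsilon/2)\rfloor\qquad\text{or}\qquad k=\lceil n^{2/3}s^{1/3}\rceil,$$

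and put $m=\lfloor(k-s)/2\rfloor\asymp k$. Choose $k$ entries so large that they give the $k$ largest observations with probability tending to one, and that discarding one costs more than $2kt_k^r$. It remains to exclude $k\le\hat k\le(2+\varepsilon/4)k$.

By the binomial lower tail bound, outside an event of probability at most $\bar Ke^{-m^2/(2\bar K)}\to0$, the $j$th largest null observation is at least $u_{(j+m)n/(n-k)}$ for all $j\le\bar K-k$. The quantity

$$-j\,\frac{d(u_j^2)}{dj}=\frac{2u_j\bar\Phi(u_j)}{\phi(u_j)}$$

lies in $[0,2]$ and tends to 2 as $j/n\to0$. Writing $G(j)=u_{j-s}^2$, we obtain

$$y_{(j)}^2\ge G(j-m)-3k/n,\qquad k<j\le\bar K.$$

Let $k\le K\le(2+\varepsilon/4)k$. The definition of $\bar K$ gives $P_n(\bar K)-P_n(K)\le\sum_{j=K+1}^{\bar K}G(j)$. So the criterion (1.2) at $K$ exceeds its value at $\bar K$ by at least

$$\sum_{j=K+1}^{\bar K}\{G(j-m)-G(j)-3k/n\}.$$

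If $\bar K/n\to0$, then $m\asymp\bar K$ and every term is at least $c-3k/n>0$. If $\bar K\ge cn$, telescoping bounds the sum below by $m\{G(K)-G(\bar K-m)\}-3k$. This is positive because $G(K)\to\infty$ and $G(\bar K-m)=O(1)$. Thus $\hat k\ne K$. □

**A.5. Proof of Theorem 5.** The next two lemmas are also used for Theorems 6 and 7.

LEMMA A.4. *Let $w$ be large and $a=\sqrt{2\ln w}$. The maximum defining $H(w)$ is attained at $\nu=w-b$, where $b^2=a^2+O(1)$, $\nu\phi(b)=2\Phi(b)$ and $\bar\Phi(b)\asymp1/(wa)$. Moreover,*

$$H(w)=(w-a)^2+O(w/a),\qquad2w-Ca\le H'(w)\le2w.\tag{A.7}$$

*For every $\nu\ge0$, with $f=\bar\Phi(w-\nu)$, and every fixed $A>0$,*

$$\nu^2(1-f)\le H(w)-cw/a+Cw^2f,\tag{A.8}$$

$$\nu^2(1-f)+Awaf\le H(w)+C_A.\tag{A.9}$$

PROOF. For $x<w$ put $G(x)=(w-x)^2\Phi(x)$ and $\chi(x)=(w-x)\phi(x)/\Phi(x)$. Then $\chi$ is decreasing and

$$G'(x)=(w-x)\Phi(x)\{\chi(x)-2\}.$$

Let $\chi(b_j)=j$ for $j=1,2,4$. Then $\phi(b_j)\asymp1/w$, so $b_j=a+O(1/a)$. Also, $\bar\Phi(x)\asymp1/(wa)$ whenever $x=a+O(1/a)$. The maximizer is $b=b_2$, and $H'(w)=2(w-b)\Phi(b)$. This proves (A.7) and the claims preceding it.

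For $x\ge b_1$ we have $G'(x)\le-(w-x)\Phi(x)$. Hence $G(x)\le H(w)-w/(2a)$ for $x\ge b_1+1/a$. For smaller $x$ we have $w^2\bar\Phi(x)\ge cw/a$. This gives (A.8).

For $x\le b_4$ we have $G'(x)\ge w^2\phi(x)/4$, so $G+w^2\bar\Phi/4$ increases there. Therefore, for all $x$,

$$G(x)+w^2\bar\Phi(x)/4\le H(w)+w^2\bar\Phi(b_4)/4\le H(w)+Cw/a.$$

Average this inequality, with weight $4Aa/w$, and $G\le H(w)$ to get (A.9). □

Let $\nu_k$ be the maximizer for $H(w_k)$. For a single observation with mean $0$ or $\nu$, pointwise minimization over rules $g$ gives

$$\Gamma(\nu,\xi):=\inf_g\{\xi^{-1}E_0g^2+E_\nu(g-\nu)^2\}=\nu^2E\big(1+\xi e^{\nu z+\nu^2/2}\big)^{-1}.$$

LEMMA A.5. *Fix $A$ and let $n/k$ be large. If $|\ln x|\le A\ln w_k$, then*

$$\Gamma(\nu_k,xk/n)\ge H(w_k)-2\ln x-C.$$

*If $|\ln(Nk/n)|\le A\ln w_k$, the quadratic Bayes risk in Lemma* A.3 *with $\nu=\nu_k$ is at least $H(w_k)+2\ln(Nk/n)-C$.*

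PROOF. Write $w=w_k$, $\nu=w-b$ and $\xi=xk/n$. Put

$$\theta=2\ln(1/\xi)+b^2-w^2=-2\ln x+O(1).$$

Then $\xi e^{\nu z+\nu^2/2}=e^{\nu(z-b)-\theta/2}$. Hence $\Gamma=\nu^2E\Phi(b+Y)$, where $Y=(\Lambda+\theta/2)/\nu$ and $\Lambda$ is standard logistic. Taylor's formula gives

$$|\Phi(b+Y)-\Phi(b)-Y\phi(b)|\le b\phi(b)Y^2e^{2b|Y|},$$

and $EY^2e^{2b|Y|}\le C(1+\theta^2)/\nu^2$. Using $\nu\phi(b)=2\Phi(b)$, we find $\Gamma=H(w)+\theta+o(1)$.

By independence, the Bayes risk $\nu^2E\{S/(X_J+S)\}$ is at least $P(S\ge N/4)\,\Gamma(\nu,4/N)$. Finally, $P(S<N/4)\le32e^{\nu^2/2}/N\le e^{-w}$. □

Theorem 5 is trivial when $n/k$ is bounded, since both terms are then $O(k)$. Otherwise, $k$ independent blocks of size $\lfloor n/k\rfloor$ and Lemma A.5 give the lower bound.

For the upper bound, hard thresholding at $w_k$ has risk at most $H(w_k)+1$ on any coordinate. Its total risk on the null coordinates is at most $nEz^21\{|z|>w_k\}\le Ck$. Thus, for all $j$ and $k$,

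$$R_{n,j}\le j\{H(w_k)+1\}+Ck.\tag{A.10}$$

Take $j=k$. □

**A.6. Proof of Theorem 6.**

*Step 1: the lower bound.* Let $\ell=\ln\ln n$ and $\Delta=\max_k\Delta_k(\tilde\mu)$. We may assume $\Delta\le\ell$. Put

$$\nu=\nu_1,\qquad H_1=H(w_1),\qquad k_0=\lceil2\ell\rceil,\qquad k_1=\lceil\sqrt{\ln n}/\ell\rceil.$$

For $m=0,1$, consider the prior under which the $\mu_i$ are independent, equal to $\nu$ with probability $k_m/n$ and zero otherwise. By (A.10), with $j=\max(\|\mu\|_0,1)$,

$$\rho_2(\tilde\mu,\mu)\le j\{H(w_{k_m})+1+\Delta\}+Ck_m.$$

Here $Ej\le k_m+(\ln n)^{-2}$, and $H(w_{k_m})\le H_1-2\ln k_m+C$ by (A.7). So the Bayes risk of $\tilde\mu$ is at most $k_m(H_1-2\ln k_m+\Delta+C)$.

Let $i$ be a uniform index and let $y_{-i}$ denote the other observations. Define

$$A=nE(\tilde\mu_i^2\mid i,y_{-i},\mu_i=0),\qquad F=E\{(\tilde\mu_i-\nu)^2\mid i,y_{-i},\mu_i=\nu\}.$$

These functions of $(i,y_{-i})$ do not depend on $m$. Let $\mathbb P_m$ be the law of $(i,y_{-i})$ under prior $m$. The Bayes risk equals $\mathbb E_m\{(1-k_m/n)A+k_mF\}$, so

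$$\mathbb E_m\{A/(2k_m)+F\}\le H_1-2\ln k_m+\Delta+C.\tag{A.11}$$

Lemma A.5 gives the pointwise inequality

$$A/x+F\ge H_1-2\ln x-C,\qquad1\le x\le\ln n.$$

Taking $x=4k_0$ and comparing with (A.11) for $m=0$, we get $\mathbb E_0A\le4k_0(\Delta+C)\le C\ell^2$. Hence $\mathbb P_0(A>\ell^3)\le C/\ell$.

We next show that both laws are within $C/\ell$, in total variation, of the law under $\mu=0$. Define $v$ by $e^{\nu v-\nu^2/2}=n/(\ln n)^2$. Then $v-\nu=b+O(\ell/\nu)$, with $b=w_1-\nu$, so

$$\bar\Phi(v-\nu)\le C/\sqrt{\ell\ln n}.$$

Conditioning the $N(\nu,1)$ component to lie below $v$ therefore changes the product law by at most $Ck_m/\sqrt{\ell\ln n}\le C/\ell$. The conditioned component has likelihood ratio at most $2n/(\ln n)^2$ with respect to $N(0,1)$. So the modified product has $\chi^2$-divergence from the null law at most $\exp\{2k_m^2/(\ln n)^2\}-1\le C/\ln n$. This proves the claim, and thus $\mathbb P_1(A>\ell^3)\le C/\ell$.

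On $\{A\le\ell^3\}$, the pointwise inequality with $x=\ell^3$ gives $F\ge H_1-6\ln\ell-C$. On the complement use it with $x=2k_1$. Comparing with (A.11) for $m=1$ gives

$$\Delta\ge(1-C/\ell)(2\ln k_1-6\ln\ell)-C\ge\ell-8\ln\ell-C.$$

*Step 2: the variance of the estimator* (4.2). If $n/k$ is bounded, (2.2) shows that the loss is at most $2\sum_jd_j+2\sum_iz_i^2$, whose mean is $O(n)=O(k)$. So let $n/k$ be large.

For later use we allow slightly more general vectors. Suppose that, for a set $T$ of $k$ indices,

$$|\mu_i|\le t_k/2\quad(i\notin T),\qquad\sum_{i\notin T}\mu_i^2\le kt_k^2.$$

Let $N_1(x)$ and $N_0(x)$ count the $|y_i|\ge x$ inside and outside $T$. Put $\lambda_j=\sqrt{d_j}$, with $\lambda_0=\infty$ and $\lambda_j=\lambda_n$ for $j>n$. The bound $Q(x)\le e^{-x^2/2}/x$ gives

$$q_j\le e^{-20}\sqrt{(\ln L_j)/L_j}\quad\text{for all }j,\qquad q_j\le1/L_1\quad\text{for }j\le3.\tag{A.12}$$

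In particular, $q_j\le\bar q\max(1,j/k)$, where $\bar q=\sqrt{(\ln L_k)/L_k}$. By Lemma A.2,

$$EN_0(\lambda_j)\le2jq_j+k/t_k^2,$$

where we set $q_j=q_n$ for $j>n$.

Let $U=|\hat S\cap T|$, $V=|\hat S\setminus T|$ and $U'=N_1(\lambda_{2k})$. If $V\le U$, then $\hat k\le2U\le2k$, so $U\le U'$ and $V\le N_0(\lambda_{2U'})$. If $V>U$, then $N_0(\lambda_{2V-1})\ge V$. With $v_0=100k/t_k^2$, it follows that

$$V\le N_0(\lambda_{2U'})+v_0+\sum_{v>v_0}v\,1\{N_0(\lambda_{2v-1})\ge v\}.$$

Since $U'$ is independent of $N_0$, the first term has mean at most $C\bar qEU'+k/t_k^2$.

For $v>v_0$, the mean $m_v$ of $N_0(\lambda_{2v-1})$ is at most $v/(2e)$. For $v\le2$, the probability of the event in the sum is at most $m_v\le Ck/t_k^2$, by the second bound in (A.12). For $v\ge3$, it is at most

$$(em_v/v)^v\le2^{3-v}(em_v/v)^3\le C2^{-v}(v^3\bar q^3+k/t_k^2).$$

As $\bar q^3\le C/t_k^2$, we obtain $EV\le C\bar qEU'+Ck/t_k^2$.

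Let $w$ be any number with $w^2=w_k^2+O(\ln w_k)$, and put

$$a=\sqrt{2\ln w},\qquad f_i=\bar\Phi(w-|\mu_i|),\qquad F=\sum_Tf_i.$$

Then $|w-\lambda_{2k}|=O((\ln w)/w)$. A shift of this size changes $\bar\Phi(x)$ by a bounded factor for $x\le3a$, and for larger $x$ the shifted value is below $w^{-2}$. Hence $EU'\le CF+Ck/w^2$.

The variance is at most $\sum_Tz_i^2+w_k^2V+\sum_i(z_i^2-w_k^2)_+$. Since $w_k^2\bar q\asymp wa$, its mean is at most $Ck+CwaF$.

*Step 3: the bias.* If $k<k_*$, take $w=w_1$ and $m=0$. No observation exceeding $w$ is then discarded.

If $k\ge k_*$, take

$$m=\Big\lceil\frac{\theta k}{w_k\sqrt{2\ln w_k}}\Big\rceil,\qquad w^2=\frac1m\sum_{j\le m}d_j,$$

where $\theta$ is a small absolute constant chosen below. Then $m\ge c\ell^{3/2}$, which implies $w^2=d_m+O(1)$. Also,

$$d_m=2L_k+2\ln(k/m)-\ln\ln L_m=w_k^2+O(1),$$

because $2\ln(k/m)=\ln L_k+\ln\ln L_k+O(1)$. Thus $w^2=w_k^2+O(1)$.

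Let $M=\{i\in T\setminus\hat S:|y_i|>w\}$. By (2.2) and concavity, $|M|<m$ and $\sum_My_i^2\le mw^2$. If $M\ne\varnothing$, then $d_{\hat k+1}>w^2\ge d_m$. So $\hat k<m$, and $N_1(w)<2m$ almost surely. Moreover,

$$\sum_M\mu_i^2\le4mw^2+2\sum_T(z_i^2-w^2)_+.$$

Together with Step 2, this gives for both ranges of $k$

$$\rho_2(\hat\mu^*,\mu)\le\sum_{i\notin T}\mu_i^2+\sum_T\{\mu_i^2(1-f_i)+Cwaf_i\}+Ck+4mw^2P\{N_1(w)<2m\}.\tag{A.13}$$

*Step 4: conclusion.* Let $\|\mu\|_0\le k$ and let $T$ contain the support.

If $F\ge4m$, the last term in (A.13) is at most $4mw^2e^{-m/2}\le C$, by Chernoff's bound and $w^2\le C\ln n$. This includes the case $m=0$. Then (A.9) bounds the risk by $k\{H(w)+C\}$.

If $F<4m$, then (A.8) bounds the risk by

$$kH(w)-ckw/a+Cmw^2+Ck,$$

where the constants in the two middle terms do not depend on $\theta$. Since $mw^2\le3\theta kw/a$, a small $\theta$ again gives $k\{H(w)+C\}$.

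By (A.7), $H(w)\le H(w_k)+C$ for $k\ge k_*$, and $H(w)\le H(w_k)+2\ln k+C$ for $k<k_*$. Theorem 5 now gives both regret bounds. Finally, $2\ln k_*=\ell+4\ln\ell$. □

**A.7. Proof of Theorem 7.** By Lemma A.1, every $\mu\in\Theta$ satisfies

$$\sum_i\min(|\mu_i|,t)^2\le kt^2.\tag{A.14}$$

In particular, at most $4k$ entries exceed $t/2$. So changing the truncation level $t-a$ by $O(1/a)$ changes the sum in the theorem by $O(kt/a)$.

*Upper bound.* Let $T$ index the $5k$ largest $|\mu_i|$. By (A.14), the conditions of Step 2 above hold with $5k$ in place of $k$, so (A.13) applies. In it, $w^2=t^2+O(\ln t)$ and $mw^2=O(kt/a)$, while $H(w)=(t-a)^2+O(t/a)$ by (A.7).

Each summand over $T$ is at most $H(w)+C$ by (A.9). It is also at most $\mu_i^2+C$, since either $\mu_i^2\ge Cwa$ or $f_i\le w^{-2}$. Outside $T$ we have $|\mu_i|\le t-a$. The risk is therefore at most $\sum_i\min(|\mu_i|,t-a)^2+Ckt/a$.

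*Lower bound.* Fix $\mu\in\Theta$. Take $K=\lceil kt^6\rceil$ blocks of size $N=\lfloor n/(Kt^2)\rfloor$. In block $i$, place a spike of height $\min(|\mu|_{(i)},\nu_k)$ at a uniform position, independently across blocks.

In Lemma A.3, $E(1-W)$ is the Bayes risk for estimating $e_J$ from $e_J+z/\nu$, so it is nonincreasing in $\nu$. At $\nu=\nu_k$, Lemmas A.4 and A.5 show that it is at least

$$\{H(w_k)-C\ln t\}/\nu_k^2\ge1-C/(ta).$$

Place the values $|\mu|_{(i)}$, $K<i\le n(1-t^{-2})$, on unused coordinates with random signs. By (A.14) they are at most $t^{-2}$, so (A.6) applies. The omitted terms form a fraction $O(t^{-2})$ of the sum. The prior is supported on $\Theta$, and hence

$$R_2(\Theta)\ge\{1-C/(ta)\}\sum_i\min(|\mu_i|,\nu_k)^2.$$

Since $\nu_k=t-a+O(1/a)$, the claim follows from (A.14) on taking the supremum over $\mu$. □

## REFERENCES

[1] ABRAMOVICH, F., BENJAMINI, Y., DONOHO, D. L. and JOHNSTONE, I. M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. *Ann. Statist.* **34** 584–653.

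[2] ABRAMOVICH, F., GRINSHTEIN, V. and PENSKY, M. (2007). On optimality of Bayesian testimation in the normal means problem. *Ann. Statist.* **35** 2261–2286.

[3] BIRGÉ, L. and MASSART, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* **3** 203–268.

[4] BIRGÉ, L. and MASSART, P. (2007). Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields* **138** 33–73.

[5] BROWN, L. D. and LOW, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

[6] CASELLA, G. and STRAWDERMAN, W. E. (1981). Estimating a bounded normal mean. *Ann. Statist.* **9** 870–878.

[7] DONOHO, D. L. and JOHNSTONE, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. *Probab. Theory Related Fields* **99** 277–303.

[8] DONOHO, D. L., JOHNSTONE, I. M., HOCH, J. C. and STERN, A. S. (1992). Maximum entropy and the nearly black object. *J. Roy. Statist. Soc. Ser. B* **54** 41–81.

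[9] FOSTER, D. and STINE, R. (1999). Local asymptotic coding and the minimum description length. *IEEE Trans. Inform. Theory* **45** 1289–1293.

[10] GOLUBEV, G. K. (2002). Reconstruction of sparse vectors in white Gaussian noise. *Problemy Peredachi Informatsii* **38**(1) 75–91.

[11] GUO, Y., WENG, H. and MALEKI, A. (2022). Signal-to-noise ratio aware minimaxity and higher-order asymptotics. arXiv:2211.05954.

[12] HAN, D. (2026). Higher-order risk comparisons of oracle-calibrated global–local priors. arXiv:2610.24352.

[13] JIANG, W. and ZHANG, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37** 1647–1684.

[14] JIANG, W. and ZHANG, C.-H. (2013). Adaptive threshold estimation by FDR. arXiv:1312.7840.

[15] JOHNSTONE, I. M. (1994). On minimax estimation of a sparse normal mean vector. *Ann. Statist.* **22** 271–289.

[16] JOHNSTONE, I. M. (2019). *Gaussian Estimation: Sequence and Wavelet Models.* Book draft.

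[17] SU, W. and CANDÈS, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. *Ann. Statist.* **44** 1038–1068.

[18] WU, Z. and ZHOU, H. H. (2013). Model selection and sharp asymptotic minimaxity. *Probab. Theory Related Fields* **156** 165–191.

[19] ZHANG, C.-H. (2012). Minimax $\ell_q$ risk in $\ell_p$ balls. *IMS Collections* **8** 78–89.
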